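\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Transverse Momentum Broadening of a Jet in Quark-Gluon Plasma:\\
All Orders in the Coupling at Large $N_f$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the master equation for a fast parton in a plasma with a large number $N_f$ of massless quark flavors, without expanding in $g^2N_f$. The Markovian approximation is then controlled by $1/N_f$. We obtain the collision kernel to all orders in $g^2N_f$, for soft and hard transfers alike and at nonzero quark chemical potential, as a convergent series of explicit positive terms. The same terms solve the master equation for the joint distribution of transverse momentum and energy loss. The mean energy loss at fixed transverse transfer obeys an exact and elementary sum rule. Expanding the solution gives the complete $g^6N_f^2$ term of the jet quenching parameter, including the constant under the logarithms. This is the leading-flavor part of the next-to-next-to-leading order correction. We also prove the conjecture of Vaidya and Yao that the $r$-th order of their leading-order solution has only a $\ln^{r-1}$ infrared singularity, and sum these logarithms.
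\end{abstract}

\section{Introduction}

An energetic parton produced in a heavy ion collision is deflected many times before it leaves the quark-gluon plasma (QGP). The deflections are described by the collision kernel $C(k)=(2\pi)^2\diff\Gamma/\diff^2k_\perp$, where $k=|\bs k_\perp|$, and by its second moment
\begin{equation}
\hat q(\Lambda)=\int_{k<\Lambda}\frac{\diff^2k_\perp}{(2\pi)^2}\,k^2\,C(k)\,.
\end{equation}
These quantities also drive medium-induced radiation, so they enter most calculations of jet quenching.

At leading order in the coupling, the kernel is known for $k\sim gT$ \cite{AGZ} and for $k\gtrsim T$ \cite{AX}, and the resulting momentum distribution was studied in Ref.~\cite{DLLR}. Caron-Huot computed the $O(g)$ correction by relating correlators on a light front to Euclidean ones \cite{CH}. His method also led to lattice determinations of the soft classical contribution \cite{PRS,MSSS}. At relative order $g^2$, which is next-to-next-to-leading order (NNLO), only parts of the answer are available. They include the logarithmically enhanced radiative corrections \cite{LMW,CMT,GW}, an estimate of the magnetic contribution \cite{Laine} and the logarithms due to the running coupling \cite{AX}. To our knowledge, no color structure of the NNLO correction has been computed completely.

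Vaidya and Yao \cite{VY} treated the parton as an open quantum system, coupled to the thermal quarks by Glauber exchange. They derived a Markovian master equation at leading order in the coupling and solved it in impact parameter space. Their solution needs a gluon mass as an infrared (IR) regulator, and they conjectured that its $r$-th order in the propagation time depends on this mass only through a $\ln^{r-1}$ singularity. They left nonzero baryon density to later work. Open system methods have since been applied to jet substructure, decoherence and color dipoles \cite{Vaidya,BBM,ABCG}.

Here we use a limit in which scattering off thermal quarks is the only process that matters, even when the coupling is not weak: $N_f\to\infty$ at fixed $g^2N_f$. Moore used this limit to compute transport coefficients numerically to all orders \cite{Moore}. For a light-like probe the problem can be solved analytically. Our main results are the all-order kernel (\ref{eq:kernel}), the solution (\ref{eq:solution}), the energy loss sum rule (\ref{eq:sumrule}) and the NNLO expansion (\ref{eq:qhat}). The conjecture of Ref.~\cite{VY} is settled by Eq.~(\ref{eq:logs}). We do not compute the NNLO terms with fewer powers of $N_f$.

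Section~\ref{sec:scales} describes the scales and the master equation. Section~\ref{sec:prop} gives the resummed propagator and its analytic properties. In Section~\ref{sec:broad} we solve the master equation, expand the solution and compare with the literature. Section~\ref{sec:concl} concludes, and three appendices contain the longer derivations.

\section{Hierarchy of Scales at Large $N_f$}
\label{sec:scales}

\subsection{Plasma and Jet}

The plasma has gauge group $SU(N_c)$, temperature $T>0$ and $N_f$ massless flavors with a common chemical potential $\mu_q$. We hold $N_c$ and
\begin{equation}
a=\frac{g^2(\mu)\,T_FN_f}{12\pi^2}
\end{equation}
fixed as $N_f\to\infty$. Here $T_F=1/2$ and $\mu$ is the $\overline{\rm MS}$ scale, so that $\diff(1/a)/\diff\ln\mu^2=-1$. We define
\begin{equation}
m_D^2=a\,(4\pi^2T^2+12\mu_q^2)\,,\qquad m_\infty^2=\tfrac12m_D^2\,.
\end{equation}
We do not assume $m_D\ll T$.

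The jet is a parton of energy $Q$ and Casimir $C_R$ moving along $v^\mu=(1,0,0,1)$. As in Ref.~\cite{VY} we work at leading power in $1/Q$, and we restrict single transfers to $k<\Lambda$ with $\Lambda^2\ll QT$. The large-$N_f$ theory has a Landau pole at a scale of order $\mu\,e^{1/(2a)}$. The scales $T$, $\mu_q$ and $\Lambda$ must lie below it, in the sense of Eq.~(\ref{eq:stable}).

\subsection{Markovian Limit}

We use the diagrammatic counting of Ref.~\cite{Moore}. After the medium quarks are integrated out, the action of the field $gA_\mu$ is proportional to $N_f$. Its connected $j$-point functions are therefore $O(N_f^{1-j})$, and its leading two-point function is the chain of quark bubbles.

In impact parameter space, the jet density matrix evolves with a light-like Wilson loop of length $t$ and width $b$ \cite{DLR,DLLR}. The logarithm of this loop is a sum of color-connected diagrams \cite{webs}, each of which grows linearly in $t$ up to logarithms. The exchange of one bubble chain is $O(t/N_f)$, and all other diagrams are $O(t/N_f^2)$. The ends of the loop, which carry the memory effects, contribute $O(1/N_f)$ with no factor of $t$. The broadening develops over times $t\sim N_f/T$. On that time scale only the term linear in $t$ of the single exchange survives, for any $a$.

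The neglected terms are $O(1/N_f)$ times logarithms, and they include radiation from the jet. Magnetic fields become nonperturbative at $k\sim g^2T\sim T/N_f$. They decouple from a dipole with $b\ll 1/(g^2T)$ and contribute $O(g^6T^3)=O(N_f^{-3})$ to $\hat q$ \cite{Laine}.

Let $P(\bs Q_\perp,\epsilon,t)$ be the probability density for acquiring transverse momentum $\bs Q_\perp$ and losing energy $\epsilon$. Independent single exchanges give the master equation
\begin{equation}
\label{eq:master}
\partial_tP(\bs Q_\perp,\epsilon,t)=\int_{k<\Lambda}\frac{\diff\omega\diff^2k_\perp}{(2\pi)^3}\,w(\omega,k)
\big[P(\bs Q_\perp-\bs k_\perp,\epsilon-\omega,t)-P(\bs Q_\perp,\epsilon,t)\big]\,.
\end{equation}
The rate $w$ is $g^2C_R$ times the resummed Wightman function of $v\cdot A$ at momentum $K=(\omega,\bs k_\perp,k_z=\omega)$. Keeping one bubble and integrating over $\epsilon$ gives back the equation of Ref.~\cite{VY}. The counting above is used only to arrive at Eq.~(\ref{eq:master}). The rest of the paper is a calculation within this equation.

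\section{Resummed Glauber Propagator}
\label{sec:prop}

\subsection{Self-Energies}

We write $\nu=-i\omega$, so that retarded functions live in $\re\nu>0$. The exchanged gluon has virtuality $k^2$ for every $\omega$, and its squared three-momentum is $q^2=k^2-\nu^2$. The gauge-dependent part of the propagator drops out because $v\cdot K=0$. The transverse projector contracted with $v^\mu v^\nu$ gives $k^2/q^2$. Since $v^2=0$, the longitudinal projector gives $-k^2/q^2$. Hence
\begin{equation}
\label{eq:G}
w(\omega,k)=2g^2C_R\,[1+n_B(\omega)]\,\im G(-i\omega+0,k)\,,\qquad
G(\nu,k)=\frac{k^2}{k^2-\nu^2}\Big[\frac1{\Delta_T}-\frac1{\Delta_L}\Big]\,,
\end{equation}
where $n_B$ is the Bose distribution and
\begin{equation}
\Delta_{T,L}=Z(k)\,k^2+\pi_{T,L}(\nu,k)\,,\qquad Z(k)=1+a\Big(\frac53-\ln\frac{k^2}{\mu^2}\Big)\,.
\end{equation}
The factor $Z$ contains the vacuum polarization, and $\pi_{T,L}$ are the matter parts of the quark loop \cite{Weldon}. The rate $w$ does not depend on $\mu$.

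To write $\pi_{T,L}$ compactly we introduce
\begin{equation}
\av{\cdots}=\frac12\int_{-1}^1\diff c\,(\cdots)\,,\qquad z=\nu+iqc\,,\qquad
h=\av{\frac\nu z}\,,\qquad \varphi=\frac{k^2}{q^2}(1-h)\,.
\end{equation}
Appendix~\ref{app:self} shows that
\begin{align}
\label{eq:piL}
\pi_L&=m_D^2\,\varphi-3ak^2\av{(1-c^2)F(z)}\,,\\
\label{eq:piT}
\pi_T&=m_\infty^2(1-\varphi)-\tfrac32ak^2\av{(1+c^2)F(z)}\,,
\end{align}
with
\begin{equation}
\label{eq:F}
F(z)=2\int_0^\infty\diff y\,\frac{y\,N(y/2)}{z^2+y^2}
=\frac12\sum_\pm\psi\Big(\frac12+\frac{z\pm2i\mu_q}{4\pi T}\Big)-\ln\frac{z}{4\pi T}\,.
\end{equation}
Here $N(p)=\frac12[n_F(p-\mu_q)+n_F(p+\mu_q)]$ is the mean of the quark and antiquark distributions, and $\psi$ is the digamma function.

The first terms of Eqs.~(\ref{eq:piL}) and (\ref{eq:piT}) are the hard thermal loops (HTL). Because $\av{z^{-2}}=1/k^2$ and $\av{(1-c^2)z^{-2}}=2(1-h)/q^2$, they can be absorbed into the averages by replacing $F$ with
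\begin{equation}
\label{eq:Ft}
\widetilde F(z)=F(z)-\frac{m_D^2}{6a\,z^2}\,,
\end{equation}
which is $O(z^{-4})$ at large $z$ in $\re z\ge0$.

\subsection{Analytic Structure}
\label{sec:analytic}

We will use a dispersion relation in $\nu$ at fixed virtuality. We must first show that the resummation creates no poles in $\re\nu\ge0$. Fix $k>0$.

The averages run along the segment with endpoints $z_\pm=\nu\pm iq$, which satisfy $z_+z_-=k^2$ and $z_++z_-=2\nu$. The first relation shows that $\re z_+$ and $\re z_-$ have the same sign. The second shows that both are positive if $\re\nu>0$. The segment then lies where $F$ is analytic. The averages are even in $q$, so $\pi_{T,L}$ are analytic in $\re\nu>0$.

In the closed half-plane, $F$ has only a logarithmic singularity at $z=0$ and is $O(z^{-2})$ at infinity. Its absolute integral along straight segments is therefore uniformly bounded, and the averages of $F$ are $O(1/|q|)$. Also $h=\nu\ln(z_+/z_-)/(2iq)$, so $\varphi=O(\nu^{-2}\ln\nu)$. Thus $\pi_L$ and $\pi_T-m_\infty^2$ are continuous up to the imaginary axis and are $O(1/\nu)$. Cauchy's theorem gives
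\begin{equation}
\label{eq:disp}
\pi_L(\nu)=\frac2\pi\int_0^\infty\diff\omega\,\frac{\omega\,\im\pi_L(-i\omega)}{\omega^2+\nu^2}\,,\qquad
\pi_T(\nu)=m_\infty^2+\frac2\pi\int_0^\infty\diff\omega\,\frac{\omega\,\im\pi_T(-i\omega)}{\omega^2+\nu^2}\,.
\end{equation}

The two spectral weights have opposite signs. For real $\omega$, the integral of $(1\pm c^2)\widetilde F$ over all real $c$ vanishes, as one sees by closing the contour in $\re z>0$. We can therefore trade $|c|<1$ for $|c|>1$. Using $\im F(-iu+0)=\pi\,{\rm sgn}(u)N(|u|/2)$, we find for $\omega>0$
\begin{equation}
\label{eq:signs}
\im\pi_L=\frac{3\pi ak^2}{2}\int_1^\infty\!\diff c\,(c^2-1)\,\delta N>0\,,\qquad
\im\pi_T=-\frac{3\pi ak^2}{4}\int_1^\infty\!\diff c\,(c^2+1)\,\delta N<0\,,
\end{equation}
where $\delta N=N\big(\frac{qc-\omega}2\big)-N\big(\frac{qc+\omega}2\big)$.

By Eqs.~(\ref{eq:disp}) and (\ref{eq:signs}), $\Delta_T$ and $\Delta_L$ have nonzero imaginary parts unless $\nu$ is real. For real $\nu\ge0$, $\Delta_T$ increases strictly towards $Zk^2+m_\infty^2$, while $\Delta_L$ decreases strictly towards $Zk^2$. Neither has a zero in $\re\nu\ge0$, provided that
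\begin{equation}
\label{eq:stable}
Z(k)>0\,,\qquad\Delta_T(0,k)>0\,.
\end{equation}
These conditions say that the vacuum propagator and the static magnetic propagator have not reached their Landau poles. We assume them for $0<k\le\Lambda$.

At $\nu=k$ we have $q=0$ and $\varphi=1/3$, so $\Delta_T=\Delta_L$ and the pole of the prefactor in Eq.~(\ref{eq:G}) cancels. Hence $G$ is analytic in $\re\nu>0$ and continuous up to the boundary. At large $\nu$,
\begin{equation}
\label{eq:A}
\nu^2G(\nu,k)\to A(k)\equiv\frac{m_\infty^2}{Z\,(Zk^2+m_\infty^2)}\,.
\end{equation}
On the real axis, $1/\Delta_L-1/\Delta_T$ has a positive derivative, passes through zero at $\nu=k$ and tends to $A/k^2$. It follows that
\begin{equation}
\label{eq:bounds}
G(\nu,k)>0\quad(\nu\ge0)\,,\qquad G(\nu,k)<\frac{A(k)}{\nu^2-k^2}\quad(\nu>k)\,.
\end{equation}

\section{Transverse Momentum Broadening}
\label{sec:broad}

\subsection{Kernel to All Orders}

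To keep track of the energy transfer we define, for $0\le\theta\le1/T$,
\begin{equation}
C(k,\theta)=\int\frac{\diff\omega}{2\pi}\,e^{-\theta\omega}\,w(\omega,k)
=g^2C_R\int_0^\infty\frac{\diff\omega}{\pi}\,
\frac{\cosh[\omega(\frac1{2T}-\theta)]}{\sinh(\omega/2T)}\,\im G(-i\omega,k)\,.
\end{equation}
The usual kernel is $C(k)=C(k,0)$. With $\nu_n=2\pi T|n|$, the ratio of hyperbolic functions equals $T\sum_n2\omega\cos(\nu_n\theta)/(\omega^2+\nu_n^2)$. By Section~\ref{sec:analytic},
\begin{equation}
\label{eq:dispG}
G(\nu,k)=\frac2\pi\int_0^\infty\diff\omega\,\frac{\omega\,\im G(-i\omega,k)}{\omega^2+\nu^2}\,,
\end{equation}
and $\im G>0$ by Eq.~(\ref{eq:signs}). The sum and the integral converge absolutely and can be exchanged. We obtain
\begin{equation}
\label{eq:kernel}
\boxed{\;C(k,\theta)=g^2C_RT\sum_{n=-\infty}^\infty\cos(\nu_n\theta)\,\frac{k^2}{k^2-\nu_n^2}
\Big[\frac1{\Delta_T(\nu_n,k)}-\frac1{\Delta_L(\nu_n,k)}\Big]\,.\;}
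\end{equation}
This holds to all orders in $a$ and for any ratios of $k$, $m_D$, $T$ and $\mu_q$ allowed by Eq.~(\ref{eq:stable}).

A Matsubara sum on the light front was introduced by Caron-Huot \cite{CH}, who evaluated its $n=0$ term. He noted that the correspondence with a physical parton is not guaranteed once quantum corrections enter at $O(g^2)$. The derivation above starts from the real-time rate and establishes it at large $N_f$.

By Eq.~(\ref{eq:bounds}), every term of $C(k)$ is positive. A partial sum over $|n|\le M$ is therefore a lower bound on the kernel. If $\nu_{M+1}>k$, its error is less than $2g^2C_RT\,A(k)\sum_{n>M}(\nu_n^2-k^2)^{-1}$.

\subsection{Solution to Master Equation}

Equation~(\ref{eq:master}) is a convolution in $\bs Q_\perp$ and $\epsilon$. For a parton that starts at $\bs Q_\perp=0$ and $\epsilon=0$, its solution is
\begin{equation}
\label{eq:solution}
\begin{split}
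\int\diff\epsilon\,e^{-\theta\epsilon}P(\bs Q_\perp,\epsilon,t)&=\int\frac{\diff^2b}{(2\pi)^2}\,e^{i\bs b\cdot\bs Q_\perp}\,e^{-tS(b,\theta)}\,,\\
S(b,\theta)&=\int_0^\Lambda\frac{k\diff k}{2\pi}\,\big[C(k,0)-J_0(kb)\,C(k,\theta)\big]\,.
\end{split}
\end{equation}
A two-sided Laplace transform on an interval determines the distribution, so Eqs.~(\ref{eq:kernel}) and (\ref{eq:solution}) fix the joint distribution. Setting $\theta=0$ gives the transverse momentum distribution. The symmetry of the kernel under $\theta\to1/T-\theta$ expresses detailed balance.

No IR regulator is needed. As $k\to0$, the terms with $n\ne0$ stay bounded by Eq.~(\ref{eq:bounds}). The $n=0$ term grows as $1/k^2$, but it is multiplied by $1-J_0(kb)$.

For $\mu_q=0$, it is convenient to choose
\begin{equation}
\mu=\mu_*\equiv\pi Te^{-\gamma_E}\,.
\end{equation}
Then $\re F(iy)=-\ln(|y|/\mu_*)+O(y^2/T^2)$, and Eqs.~(\ref{eq:piL}) and (\ref{eq:piT}) give
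\begin{equation}
\label{eq:static}
\Delta_T(0,k)=k^2+O(ak^4/T^2)\,,\qquad\Delta_L(0,k)=m_D^2+(1-a)k^2+O(ak^4/T^2)\,.
\end{equation}
Thus $k^2C(k)\to g^2(\mu_*)C_RT$ to all orders in $a$. At large $b$, but still $b\ll1/(g^2T)$, the factor $e^{-tS(b,0)}$ falls as $b^{-2\alpha_s(\mu_*)C_RTt}$. With a gluon mass it would tend to a constant.

\subsection{Collisional Energy Loss}

Multiply Eq.~(\ref{eq:dispG}) by $\nu^2$ and let $\nu\to\infty$. Monotone convergence and Eq.~(\ref{eq:A}) give $\frac2\pi\int_0^\infty\diff\omega\,\omega\im G=A$. The Bose factors cancel in the first moment of $w$, so
\begin{equation}
\label{eq:sumrule}
\boxed{\;\int\frac{\diff\omega}{2\pi}\,\omega\,w(\omega,k)=\frac{C_R}{2}\,\frac{g_k^2\,m_k^2}{k^2+m_k^2}\,,\qquad
g_k^2=\frac{g^2}{Z(k)}\,,\qquad m_k^2=\frac{m_\infty^2}{Z(k)}\,.\;}
\end{equation}
Of the full thermal self-energies, only the asymptotic mass remains. The sole effect of higher orders is to evaluate the coupling at the $\overline{\rm MS}$ scale $ke^{-5/6}$, both in the prefactor and in the mass. This is so even for $k\ll T$.

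The integral over $k$ can be expanded as follows. The coupling $a_k=a/Z(k)$ obeys $\diff a_k/\diff\ln k^2=a_k^2$. With $\xi=\ln(k^2/m_k^2)$,
\begin{equation}
\frac{\diff\bar\epsilon}{\diff t}=\frac{g^2C_Rm_\infty^2}{8\pi a^2}\int_0^{a_\Lambda}\frac{\diff a_k}{1+e^{-\xi}}\,,
\end{equation}
where $\bar\epsilon$ is the mean energy lost in collisions with $k<\Lambda$. Let $\bar m$ solve $k=m_k$, and let $\bar a$ be the coupling there. We integrate by parts and expand about $\xi=0$, using $\diff a_k/\diff\xi=a_k^2/(1-a_k)$. For $\Lambda\gg\bar m$, and up to powers of $\bar m^2/\Lambda^2$, the integral equals $a_\Lambda-\bar a-\frac{\pi^2}3\bar a^3+O(\bar a^4)$. Therefore
\begin{equation}
\label{eq:drag}
\frac{\diff\bar\epsilon}{\diff t}=\frac{C_R}{8\pi}\,g_\Lambda^2\,\bar m^2
\Big[\ln\frac{\Lambda^2}{\bar m^2}-\frac{\pi^2}3\frac{\bar a^2}{a_\Lambda}+O\Big(\frac{\bar a^3}{a_\Lambda}\Big)\Big]\,.
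\end{equation}

\subsection{Weak Coupling Expansion}
\label{sec:weak}

From now on $\mu_q=0$ and $\mu=\mu_*$. We measure momenta in units of $2\pi T$, so that $m_D^2=a$ and $\nu_n=|n|$, and we write $x=k^2$. Define the coupling-independent functions $p_{T,n}$ and $p_{L,n}$ by
\begin{equation}
\Delta_T(\nu_n,k)=x+a\,p_{T,n}(x)\,,\qquad\Delta_L(\nu_n,k)=x+a\,p_{L,n}(x)\,,
\end{equation}
and set
\begin{equation}
\label{eq:DH}
D_n=\frac{x\,(p_{L,n}-p_{T,n})}{x-n^2}\,,\qquad D(x)=\sum_nD_n\,,\qquad H(x)=\sum_nD_n\,(p_{T,n}+p_{L,n})\,.
\end{equation}
We also write $Z=1+aV(x)$, where
\begin{equation}
V(x)=V_0-\ln x\,,\qquad V_0=\tfrac53-2\gamma_E-2\ln2\simeq-0.8741\,.
\end{equation}

Expanding Eq.~(\ref{eq:kernel}) at fixed $k/T$, and restoring units, gives
\begin{equation}
\label{eq:hard}
C(k)=\frac{g^2C_RT\,m_D^2}{k^4}\Big[D(x)-a\,\frac{H(x)}x+O(a^2)\Big]\,.
\end{equation}
The first term is unscreened scattering off thermal quarks. It has $D(0)=1$, and $D$ approaches $D_\infty=9\zeta(3)/\pi^2$ exponentially fast at large $k$ \cite{AX}. At fixed $k/m_D$, the estimates (\ref{eq:smallx}) give instead
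\begin{equation}
\label{eq:soft}
C(k)=g^2C_RT\Big[\frac1{k^2}-\frac1{(1-a)k^2+m_D^2}+\frac{\pi^2}6\,\frac{a}{k^2+m_\infty^2}\Big]\big[1+O(a^2\ln a)\big]\,.
\end{equation}
The last term in the first bracket comes from the modes with $n\ne0$. It is screened by $m_\infty$ rather than $m_D$, and it is absent from the dimensionally reduced theory.

Appendix~\ref{app:qhat} combines the two regions. With $X=\Lambda^2/(2\pi T)^2\gg1$, the result is
\begin{equation}
\label{eq:qhat}
\boxed{\;
\begin{aligned}
\frac{\hat q(\Lambda)}{\alpha_sC_RT\,m_D^2}={}&\ln\frac1a+D_\infty\ln X+c_0\\
&+a\Big[\Big(2-\frac{\pi^2}{12}\Big)\ln\frac1a+D_\infty\ln X\,(\ln X-2V_0)+c_1\Big]\,.
\end{aligned}\;}
\end{equation}
The errors are $O(a^2\ln^2a)$ at fixed $X$, and $O(1/X)$ in the coefficients. Equation~(\ref{eq:qgeneral}) gives the version for arbitrary $X$. The first line is the known leading order, with $c_0\simeq0.2077$ \cite{AX,CH}. The second line is the $g^6N_f^2$ term. Its constant is
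\begin{equation}
\label{eq:c1}
c_1=-1-\frac{\pi^2}{12}\ln2-\kappa\,,\qquad
\kappa=\int_0^1\frac{\diff x}x\,\rho_<(x)+\int_1^\infty\frac{\diff x}x\,\rho_>(x)\,,
\end{equation}
where
\begin{equation}
\label{eq:rho}
\rho_<(x)=\frac{H(x)-1}x+2-\frac{\pi^2}{12}\,,\qquad\rho_>(x)=\frac{H(x)}x-2D_\infty V(x)\,.
\end{equation}
Both integrals converge. A quadrature by hand, described in Appendix~\ref{app:const}, gives $c_1\simeq-0.18$.

As an illustration, take $\alpha_s(\mu_*)=0.3$, $N_f=3$ and $\Lambda=4\pi T$, so that $a\simeq0.048$. The two lines of Eq.~(\ref{eq:qhat}) are then about $4.8$ and $0.39$. This part of the NNLO correction is much smaller than the non-Abelian $O(g)$ correction, which is comparable to the leading order \cite{CH}.

Equation~(\ref{eq:qhat}) also gives the exponent in Eq.~(\ref{eq:solution}) for $1/\Lambda\ll b\ll1/T$. Integration by parts gives $S(b,0)=\frac{b^2}4\int\diff u\,\sigma(u)\,\hat q(u/b)$, up to powers of $1/(b\Lambda)$, with $\sigma=-\partial_u[4(1-J_0(u))/u^2]$. The moments of $\sigma$ are
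\begin{equation}
\int_0^\infty\diff u\,\sigma(u)\,u^{2s}=\frac{4^s\,\Gamma(1+s)}{(1-s)^2\,\Gamma(1-s)}
=\exp\big[2s\ln(2e^{1-\gamma_E})+s^2+O(s^3)\big]\,.
\end{equation}
Through NNLO, and up to power corrections,
\begin{equation}
S(b,0)=\frac{b^2}4\Big[\hat q\big(2e^{1-\gamma_E}/b\big)+2aD_\infty\,\alpha_sC_RT\,m_D^2\Big]\,.
\end{equation}

\subsection{IR Logarithms}

Reference~\cite{VY} keeps the first term of Eq.~(\ref{eq:hard}) and regulates it with a mass $m$:
\begin{equation}
\label{eq:cm}
\frac{C(k)}{(2\pi)^2}\to\Gamma_m(k)=\frac{W(k)}{(k^2+m^2)^2}\,,\qquad
W(k)=\frac{\hat q_0}\pi\,D(x)\,,\qquad\hat q_0=\alpha_sC_RT\,m_D^2\,.
\end{equation}
Let $P_m^{(r)}(\bs Q_\perp)$ be the term of order $t^r$ in the resulting momentum distribution, and let $L=\ln(T^2/m^2)$. Appendix~\ref{app:logs} proves that for every $r\ge1$ and $\bs Q_\perp\ne0$, as $m\to0$ at fixed $W$,
\begin{equation}
\label{eq:logs}
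P_m^{(r)}(\bs Q_\perp)=\sum_{j=0}^{r-1}\frac1{j!}\Big(\frac{\hat q_0tL}4\nabla_\perp^2\Big)^jP_0^{(r-j)}(\bs Q_\perp)+O(m^2L^r)\,.
\end{equation}
The functions $P_0^{(r)}$ do not depend on $m$ and are smooth for $\bs Q_\perp\ne0$. The first is $P_0^{(1)}=tW(Q_\perp)/Q_\perp^4$.

All power singularities therefore cancel, and the highest logarithm is $L^{r-1}$, as conjectured. Its coefficient is nonzero at large $Q_\perp$, where $W$ becomes constant, because $\nabla_\perp^{2(r-1)}Q_\perp^{-4}=(2^{r-1}r!)^2\,Q_\perp^{-2r-2}$. As a series in $t$, Eq.~(\ref{eq:logs}) reads $P_m=\exp(\frac14\hat q_0tL\nabla_\perp^2)\,P_0$. The logarithms sum to a Gaussian smearing, as one expects from Moli\`ere's theory of multiple scattering \cite{Moliere,BMST}. In the resummed theory, $L$ is replaced by the term $\ln(1/a)$ of Eq.~(\ref{eq:qhat}).

\subsection{Comparison with Previous Work}

The function $\hat{\mathcal W}$ of Ref.~\cite{VY} is $\frac{2\pi^3}3D$. Arnold and Xiao \cite{AX} obtained the same function from the tree-level cross section. In our normalization their result is
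\begin{equation}
\label{eq:AX}
D=D_\infty+\frac{6k^2}{\pi^2T^2}\sum_{i,j\ge1}\frac{(-1)^{i+j-1}\,ij}{(i+j)^3}\,K_2\Big(\frac kT\sqrt{ij}\Big)
=1+\Big(\frac1{24}-\frac1{4\pi^2}\Big)\frac{k^2}{T^2}+\dots
\end{equation}
Our series gives $D=1-x+\frac{\pi^2}6x+\dots$, where $-x$ comes from $n=0$ and $\pi^2x/6$ from $n\ne0$. The two expansions agree.

Keeping only the HTL part of the $n=0$ term in Eq.~(\ref{eq:kernel}) gives the sum rule of Ref.~\cite{AGZ}. Reference~\cite{DLLR} matches one-loop and HTL self-energies in a real-frequency integral, at leading-order accuracy in $g$. The power corrections to the HTL self-energy, such as the term $-ak^2$ in Eq.~(\ref{eq:static}), are known \cite{GPSS}. The $a\ln^2X$ term of Eq.~(\ref{eq:qhat}) agrees with the running coupling prescription of Ref.~\cite{AX}. That prescription does not determine the coefficient $2-\pi^2/12$ or the constant $c_1$.

For $Z=1$, Eq.~(\ref{eq:sumrule}) reduces to the HTL sum rule for longitudinal diffusion and drag \cite{GMT}. Peshier \cite{Peshier} showed at logarithmic accuracy that the collisional loss contains one coupling at the cutoff and one at a self-consistent screening mass. Equation~(\ref{eq:drag}) confirms this structure, fixes both scales and gives the first correction to it.

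\section{Conclusions}
\label{sec:concl}

We have solved the master equation for a light-like parton in a large-$N_f$ plasma to all orders in $g^2N_f$. At fixed virtuality, the transverse and longitudinal self-energies are monotonic in imaginary frequency, in opposite directions. This excludes poles of the resummed propagator and turns the kernel into a positive Matsubara series. The large-frequency tail of the same function gives the mean energy loss. The expansion of the series gives the leading-flavor NNLO terms of the kernel and of $\hat q$.

The results hold at leading power in $1/Q$ and at leading order in $1/N_f$. For QCD with three flavors, the remaining NNLO terms need not be smaller than the one found here. They require the two-loop self-energy, radiation from the jet and the nonperturbative magnetic sector. The Abelian two-loop term is a natural next step, since it needs only a two-point function. It would also be useful to match Eq.~(\ref{eq:drag}) to collisions with $k^2\sim QT$.

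\appendix

\section{Self-Energies in Thermal Bath}
\label{app:self}

We first take a real Euclidean momentum $K=(\nu,\bs q)$, with $K^2=k^2$ and $\nu>0$. The quark loop is
\begin{equation}
\Pi_{\alpha\beta}=48\pi^2a\;T\sum_{p_0}\int\frac{\diff^3p}{(2\pi)^3}\,
\frac{2P_\alpha P_\beta+P_\alpha K_\beta+K_\alpha P_\beta-\delta_{\alpha\beta}\,P\cdot(P+K)}{P^2(P+K)^2}\,,
\end{equation}
with $\Pi_{\alpha\alpha}=2\Pi_T+\Pi_L$ and $\Pi_{00}=(q^2/k^2)\Pi_L$. The matter part follows from putting either line on shell, $p_0=\pm ip$, with weight $-N(p)/2p$. With $y=2p$ this gives
\begin{align}
\label{eq:tr}
2\pi_T+\pi_L&=6a\int_0^\infty\diff y\,y\,N(y/2)\,\big[2-k^2(J_++J_-)\big]\,,\\
\label{eq:00}
\frac{q^2}{k^2}\,\pi_L&=3a\int_0^\infty\diff y\,y\,N(y/2)\Big[2-\sum_\pm\big((\nu\pm iy)^2+q^2\big)J_\pm\Big]\,,
\end{align}
where $J_\pm=\av{(k^2\pm iy\nu+yqc)^{-1}}$. Note that $m_D^2=12a\int\diff y\,y\,N(y/2)$.

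The denominators factorize at the endpoints $c=\pm1$. For example, $k^2+iy\nu\pm yq=z_\mp(z_\pm+iy)$. Doing the $c$ integrals on both sides, one finds
\begin{equation}
J_\pm=\pm\frac iy\av{\frac1{z\pm iy}-\frac1z}\,,\qquad J_++J_-=2\av{\frac1{z^2+y^2}}\,.
\end{equation}
Equation~(\ref{eq:tr}) becomes $2\pi_T+\pi_L=m_D^2-6ak^2\av F$. For Eq.~(\ref{eq:00}) we use the identity
\begin{equation}
(M^2+q^2)\av{\frac1{M+iqc}}=M+q^2\av{\frac{1-c^2}{M+iqc}}
\end{equation}
at $M=\nu\pm iy$. It turns the square bracket into
\begin{equation}
4(1-h)-2q^2\av{\frac{1-c^2}{z^2+y^2}}\,.
\end{equation}
This gives Eq.~(\ref{eq:piL}), and the trace then gives Eq.~(\ref{eq:piT}). At real $q$ these expressions are analytic in $\re\nu>0$, and their boundary values are the retarded self-energies. The continuation at fixed $k$ has the same boundary values, because $z$ again approaches the imaginary axis from the right.

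Finally, both forms of $F$ in Eq.~(\ref{eq:F}) are analytic in $\re z>0$, vanish at infinity and are at most logarithmic at the origin. Since $\im\psi(\frac12+iu)=\frac\pi2\tanh\pi u$, they have the same imaginary part on the boundary. They are therefore equal.

\section{Jet Quenching Parameter at NNLO}
\label{app:qhat}

\subsection{Expansion}

In the units of Section~\ref{sec:weak},
\begin{equation}
\frac{\hat q(\Lambda)}{\alpha_sC_RT\,m_D^2}=\int_0^X\diff x\,f(x,a)\,,\qquad
f=\sum_n\frac{x\,D_n}{(x+a\,p_{T,n})(x+a\,p_{L,n})}\,.
\end{equation}
Consider first $x\le1/2$. For $n\ne0$, $q$ is imaginary and $z$ runs over a segment of the positive real axis of length $2\sqrt{n^2-x}$. On that axis $F>0$ and $\int_0^\infty F\diff z=\ln2$, so the averages of $F$ are $O(1/n)$. Moreover $\varphi=O\big(xn^{-2}\ln(n^2/x)\big)$. Together with Eq.~(\ref{eq:static}), this gives, uniformly in $n\ne0$,
\begin{equation}
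\label{eq:smallx}
\begin{gathered}
p_{T,0}=O(x^2)\,,\qquad p_{L,0}=1-x+O(x^2)\,,\\
p_{T,n}=\tfrac12+O(x\ln x)\,,\qquad p_{L,n}=O(x\ln x)\,,\qquad D_n=\frac x{2n^2}\big[1+O(x\ln x)\big]\,.
\end{gathered}
\end{equation}
In particular $H=1-\eta x+O(x^2\ln x)$, where $\eta=2-\pi^2/12$. Hence $\rho_<=O(x\ln x)$.

We now subtract from $f$ the function
\begin{equation}
f_s=\frac{1-x}{a+(1-a)x}+\frac{\pi^2}6\,\frac x{x+a/2}\,.
\end{equation}
The denominators of $f$ are controlled by $p_{T,n}\ge p_{T,0}$ and $p_{L,n}\ge xV$, which follow from the monotonicity in Section~\ref{sec:analytic}. Differentiating and using Eq.~(\ref{eq:smallx}), we find for small $a$
\begin{equation}
\big|\partial_a^2(f-f_s)\big|\le{\rm const}\,\Big(\ln^2x+\frac{|\ln x|}{x+a}\Big)\,,\qquad 0<x\le\tfrac12\,.
\end{equation}
So $f-f_s$ can be expanded to first order in $a$ under the integral, with an error $O(a^2\ln^2a)$. For $x\ge\delta>0$ we have $f=D/x-aH/x^2+O(a^2)$. The subtracted function is integrated directly:
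\begin{equation}
\int_0^\delta\diff x\,f_s=\frac1{(1-a)^2}\ln\Big(1+\frac{(1-a)\delta}a\Big)-\frac\delta{1-a}
+\frac{\pi^2}6\Big[\delta-\frac a2\ln\Big(1+\frac{2\delta}a\Big)\Big]\,.
\end{equation}
We expand in $a$ at fixed $\delta$. The coefficients of the total do not depend on $\delta$, so we may let $\delta\to0$ in them. This gives
\begin{equation}
\label{eq:qgeneral}
\int_0^X\diff x\,f=\ln\frac1a+I_0(X)+a\Big[\eta\ln\frac1a-1-\frac{\pi^2}{12}\ln2-I_1(X)\Big]+O(a^2\ln^2a)\,,
\end{equation}
where
\begin{equation}
I_0=\lim_{\delta\to0}\Big[\int_\delta^X\frac{D}{x}\diff x+\ln\delta\Big]\,,\qquad
I_1=\lim_{\delta\to0}\Big[\int_\delta^X\frac{H}{x^2}\diff x-\frac1\delta-\eta\ln\delta\Big]\,.
\end{equation}

It remains to take $X$ large. In the static self-energies, written with $\widetilde F$, we deform the segment into the semicircle $|z|=k$, $\re z\ge0$. This shows that $\pi_{T,L}(0,k)=O(a/x)$. By monotonicity in $\nu$, the matter parts $p_{T,n}-xV$ and $p_{L,n}-xV$ are then bounded uniformly in $n$ and $x\ge1$. Since $D_n>0$, we get $H=2xVD+O(1)$, and so $\rho_>=O(1/x)$. Hence
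\begin{equation}
I_1=D_\infty(2V_0\ln X-\ln^2X)+\kappa+O(1/X)\,.
\end{equation}
Together with $I_0\to D_\infty\ln X+c_0$, this proves Eqs.~(\ref{eq:qhat}) and (\ref{eq:c1}).

\subsection{Value of the Constant}
\label{app:const}

Write $F=\Psi(z)-\ln(z/\mu_*)$, with $\Psi(z)=2\sum_{j=1,3,\dots}[1/j-1/(j+z)]$. The averages of $\ln z$ are elementary. With $P_2=(3c^2-1)/2$ one obtains
\begin{align}
p_L-p_T&=\tfrac12(1-x)(3\varphi-1)+3x\av{P_2\Psi}\,,\\
p_L+p_T&=\tfrac12(1-x)(1+\varphi)+x\,\big(4h-4\av\Psi+\av{P_2\Psi}\big)\,.
\end{align}
Each term of $\Psi$ averages to a logarithm or an arctangent. We evaluated the modes $|n|\le4$ by hand, and summed the rest by interpolating in $1/n$ to their known limit. At $x=1$, for example, the first modes are
\begin{center}
\begin{tabular}{c|ccccc}
$n$&0&1&2&3&4\\\hline
$D_n$&0.46336&0.12021&0.05412&0.03064&0.01969\\
$p_{T,n}+p_{L,n}$&$-1.69375$&$-1.54518$&$-1.47216$&$-1.42869$&$-1.39972$
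\end{tabular}
\end{center}
and the modes $n\ge5$ add $0.0900$ to $D$ and $-0.1192$ to $H$, as do the modes $n\le-5$. The totals are
\begin{center}
\begin{tabular}{c|ccccc}
$x$&$1/64$&$1/16$&$1/4$&$1$&$4$\\\hline
$D$&1.0088&1.0280&1.0651&1.0927&1.0961\\
$H$&0.983145&0.93570&0.66867&$-1.6966$&$-19.629$
\end{tabular}
\end{center}
The entry $D(4)$ is taken from Eq.~(\ref{eq:AX}). The entries $D(1/4)$ and $D(1)$ were obtained from the Matsubara series and agree with Eq.~(\ref{eq:AX}) to the digits shown.

The function $H/x$ is analytic in $\ln x$, so we apply the trapezoidal rule in that variable, with step $s$. The subtracted powers and logarithms are summed exactly, which gives
\begin{equation}
\kappa\simeq s\Big[H(1)+\sum_{j\ge1}\big(\rho_<(e^{-js})+\rho_>(e^{js})\big)-\frac1{1-e^{-s}}+\frac\eta2-D_\infty V_0+\frac{D_\infty s}6\Big]\,.
\end{equation}
We take $s=\ln4$. Outside the table we extrapolate with the limiting behaviors $\rho_<\simeq x\,[2.75\ln(1/x)-4.56]$ and $\rho_>\simeq0.187/x$. These nodes contribute about $0.06$ and $0.016$ to the bracket. The bracket totals $-1.005$, so $\kappa\simeq-1.39$ and $c_1\simeq-0.18$.

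Doubling the step changes $\kappa$ by less than $0.002$. The same rule applied to $D$ gives $c_0=0.2077$, which is the value implied by Refs.~\cite{AX,CH}. From these checks we estimate the error in $c_1$ to be below $0.01$. This is an estimate and not a rigorous bound. The exact constant is defined by Eq.~(\ref{eq:c1}).

\section{Proof for Structure of IR Singularities}
\label{app:logs}

Define a distribution $u_m$ in the transverse plane by
\begin{equation}
u_m[\phi]=\int\diff^2k_\perp\,\Gamma_m(k)\,[\phi(\bs k_\perp)-\phi(0)]\,.
\end{equation}
The master equation reads $\partial_tP=u_m*P$, so $P_m^{(r)}=t^ru_m^{*r}/r!$. By Eq.~(\ref{eq:AX}), $W=\hat q_0/\pi+O(k^2)$ near the origin. Outside any neighborhood of the origin, $W$ is smooth with bounded derivatives.

Fix $r$ and $\bs Q_\perp\ne0$. Choose a smooth radial function $\chi$ that equals one near the origin and vanishes for $k\ge Q_\perp/2r$, and split
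\begin{equation}
u_m=\chi u_m+(1-\chi)\Gamma_m\,.
\end{equation}
The second piece equals $(1-\chi)\Gamma_0+O(m^2)$. This holds in both the $L^1$ and the supremum norm, and for any fixed number of derivatives. For the first piece we write
\begin{equation}
\begin{split}
(\chi u_m)[\phi]={}&\int\diff^2k_\perp\,\chi\,\Gamma_m\Big[\phi(\bs k_\perp)-\phi(0)-\frac{k^2}4\nabla_\perp^2\phi(0)\Big]\\
&+\frac14\nabla_\perp^2\phi(0)\int\diff^2k_\perp\,\chi\,k^2\,\Gamma_m-\phi(0)\int\diff^2k_\perp\,(1-\chi)\,\Gamma_m\,.
\end{split}
\end{equation}
The angular average of the square bracket is $O(k^4\|\phi\|_{C^4})$. Since $k^4|\Gamma_m-\Gamma_0|\le{\rm const}\cdot\min(1,m^2/k^2)$, the first integral converges as $m\to0$, with an error $O(m^2L\|\phi\|_{C^4})$. The second integral is $\hat q_0L+{\rm const}+O(m^2L)$, and the third is ${\rm const}+O(m^2)$. Therefore
\begin{equation}
\chi u_m=\tfrac14\hat q_0L\,\nabla_\perp^2\delta^{(2)}+u'+e_m\,,\qquad
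|e_m[\phi]|\le{\rm const}\cdot m^2L\,\|\phi\|_{C^4}\,.
\end{equation}
Here $u'$ does not depend on $m$ and has order at most four, and all three terms are supported in $k\le Q_\perp/2r$. Set $u_0=u'+(1-\chi)\Gamma_0$. It is the limit of $u_m-\frac14\hat q_0L\nabla_\perp^2\delta^{(2)}$, so it does not depend on $\chi$.

Now expand the $r$-fold convolution in these pieces. A term built only from compactly supported factors is supported in $k\le Q_\perp/2$, so it vanishes near $\bs Q_\perp$. Every other term contains at least one smooth factor. By Young's inequality, the convolution of its smooth factors has bounded derivatives, and each compactly supported factor acts on that function through at most four derivatives. The errors above thus propagate multilinearly, and
\begin{equation}
u_m^{*r}(\bs Q_\perp)=\big(\tfrac14\hat q_0L\,\nabla_\perp^2\delta^{(2)}+u_0\big)^{*r}(\bs Q_\perp)+O(m^2L^r)\,.
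\end{equation}
The binomial theorem gives Eq.~(\ref{eq:logs}), with $P_0^{(r)}=t^ru_0^{*r}/r!$. The term with $j=r$ is absent because it is supported at $\bs Q_\perp=0$.

\begin{thebibliography}{99}
\bibitem{AGZ} P.~Aurenche, F.~Gelis and H.~Zaraket, \emph{A simple sum rule for the thermal gluon spectral function and applications}, hep-ph/0204146.
\bibitem{AX} P.~Arnold and W.~Xiao, \emph{High-energy jet quenching in weakly-coupled quark-gluon plasmas}, arXiv:0810.1026.
\bibitem{DLLR} F.~D'Eramo, M.~Lekaveckas, H.~Liu and K.~Rajagopal, \emph{Momentum broadening in weakly coupled quark-gluon plasma}, arXiv:1211.1922.
\bibitem{CH} S.~Caron-Huot, \emph{$O(g)$ plasma effects in jet quenching}, arXiv:0811.1603.
\bibitem{PRS} M.~Panero, K.~Rummukainen and A.~Sch\"afer, \emph{A lattice study of the jet quenching parameter}, arXiv:1307.5850.
\bibitem{MSSS} G.~D.~Moore, S.~Schlichting, N.~Schlusser and I.~Soudi, \emph{Non-perturbative determination of collisional broadening and medium induced radiation in QCD plasmas}, arXiv:2105.01679.
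\bibitem{LMW} T.~Liou, A.~H.~Mueller and B.~Wu, \emph{Radiative $p_\perp$-broadening of high-energy quarks and gluons in QCD matter}, arXiv:1304.7677.
\bibitem{CMT} P.~Caucal and Y.~Mehtar-Tani, \emph{Anomalous diffusion in QCD matter}, arXiv:2109.12041.
\bibitem{GW} J.~Ghiglieri and E.~Weitz, \emph{Classical vs quantum corrections to jet broadening in a weakly-coupled quark-gluon plasma}, arXiv:2207.08842.
\bibitem{Laine} M.~Laine, \emph{A non-perturbative contribution to jet quenching}, arXiv:1208.5707.
\bibitem{VY} V.~Vaidya and X.~Yao, \emph{Transverse momentum broadening of a jet in quark-gluon plasma: an open quantum system EFT}, JHEP 10 (2020) 024, arXiv:2004.11403.
\bibitem{Vaidya} V.~Vaidya, \emph{Effective field theory for jet substructure in heavy ion collisions}, arXiv:2010.00028.
\bibitem{BBM} J.~Barata, J.-P.~Blaizot and Y.~Mehtar-Tani, \emph{Quantum to classical parton dynamics in QCD media}, arXiv:2305.10476.
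\bibitem{ABCG} F.~Arleo, P.~Benzoni, P.~Caucal and P.~B.~Gossiaux, \emph{Open quantum system approach to the transverse momentum broadening of a colour dipole}, arXiv:2606.07744.
\bibitem{Moore} G.~D.~Moore, \emph{Transport coefficients in large $N_f$ gauge theory: testing hard thermal loops}, hep-ph/0104121.
\bibitem{DLR} F.~D'Eramo, H.~Liu and K.~Rajagopal, \emph{Transverse momentum broadening and the jet quenching parameter, redux}, arXiv:1006.1367.
\bibitem{webs} J.~G.~M.~Gatheral, Phys.\ Lett.\ B 133 (1983) 90; J.~Frenkel and J.~C.~Taylor, Nucl.\ Phys.\ B 246 (1984) 231.
\bibitem{Weldon} H.~A.~Weldon, Phys.\ Rev.\ D 26 (1982) 1394.
\bibitem{Moliere} G.~Moli\`ere, Z.\ Naturforsch.\ A 3 (1948) 78; H.~A.~Bethe, Phys.\ Rev.\ 89 (1953) 1256.
\bibitem{BMST} J.~Barata, Y.~Mehtar-Tani, A.~Soto-Ontoso and K.~Tywoniuk, \emph{Revisiting transverse momentum broadening in dense QCD media}, arXiv:2009.13667.
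\bibitem{GPSS} T.~Gorda, R.~Paatelainen, S.~S\"appi and K.~Sepp\"anen, \emph{Soft gluon self-energy at finite temperature and density: hard NLO corrections in general covariant gauge}, arXiv:2304.09187.
\bibitem{GMT} J.~Ghiglieri, G.~D.~Moore and D.~Teaney, \emph{Jet-medium interactions at NLO in a weakly-coupled quark-gluon plasma}, arXiv:1509.07773.
\bibitem{Peshier} A.~Peshier, \emph{The QCD collisional energy loss revised}, hep-ph/0605294.
\end{thebibliography}

\end{document}
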